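# Universal equation of state of dilute two-dimensional Bose systems with a ring of dispersion minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons whose dispersion law is minimal on a ring have been predicted to fermionize at low density $n$, with a chemical potential proportional to $n^2$. We determine the leading asymptotics in two dimensions. For finite-range repulsion, hard discs included, the ground-state energy per particle is $[\gamma+o(1)](\hbar^2/2m)q_0^{-2/3}n^{4/3}$, where $q_0$ is the radius of the ring. The constant $\gamma$ is independent of the interaction and is fixed by a parameter-free model of a single valley. Rashba spinor bosons obey the same law with the same constant.

## I. Introduction

Engineered band structures can give a Bose gas a continuum of single-particle ground states, leaving it to the interactions to select the many-body state. The basic example is

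$$\epsilon(\mathbf k)=\frac{\hbar^2(|\mathbf k|-q_0)^2}{2m}.\tag{1}$$

It describes the lower band of the Bychkov–Rashba Hamiltonian [1] and models the moat bands of shaken lattices and excitons [2,3]. Its density of states diverges as $\epsilon^{-1/2}$, as in one dimension.

Kolomeisky [4] argued from the $t$ matrix and its renormalization flow that the dilute gas is universal, with chemical potential $\mu\propto n^2$. Composite-fermion constructions have led to $\mu\propto n^{3/2}$ [5] and $\mu\propto n^2\ln^2n$ [2,6], and the latter state remains a leading candidate in recent work [3].

The work closest to ours is that of Gopalakrishnan, Lamacraft and Goldbart [7]. Using the scattering analysis of Ref. [8], they proposed that the bosons occupy two opposite points of the ring, with a universal energy per particle proportional to $n^{4/3}$. Berg, Rudner and Kivelson [9] obtained this exponent variationally from an anisotropic crystal. These arguments give no lower bound on the energy and do not fix the coefficient.

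Here we prove the exact asymptotic law. Consider bosons in the plane with

$$H=\sum_i\epsilon(\mathbf k_i)+\sum_{i<j}v(\mathbf x_i-\mathbf x_j).\tag{2}$$

The potential is even and measurable, takes values in $[0,\infty]$, has finite range, and is bounded below by a positive constant near the origin. Wave functions vanish outside a square container. Let $e(n)$ be the ground-state energy per particle in the thermodynamic limit. By the usual subadditivity argument this limit exists and $ne(n)$ is convex. We write $\mu(n)$ for either one-sided derivative of $ne(n)$.

**Theorem.** *The number $\mathcal P$ defined in Eq. (5), which involves no parameters, is positive and finite. As $n\to0$,*

$$e(n)=[\gamma+o(1)]\frac{\hbar^2}{2m}\frac{n^{4/3}}{q_0^{2/3}},\qquad \mu(n)=\left[\tfrac73+o(1)\right]e(n),\qquad \gamma=\frac37\left(\frac{2}{7\mathcal P}\right)^{4/3}.\tag{3}$$

*Moreover $\gamma<15.3$. The same formulas hold for Bychkov–Rashba spinor bosons.*

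The universality proposed in Ref. [4] is therefore exact, but the exponent is $4/3$. For these Hamiltonians the laws $n^2$, $n^2\ln^2n$ and $n^{3/2}$ are excluded. The factor 2 in $\gamma$ counts the two valleys anticipated in Ref. [7].

The result concerns two dimensions only. It characterizes $\gamma$ variationally without evaluating it, and it makes no claim about long-range order.

The proof borrows several ideas: cell localization [10,11], the rigidity of sums of two vectors on a circle [12], conditioning on a few measured particles [13], decomposition into non-crossing segments as in optimal transport [14], and Pólya's tiling argument [15].

## II. Two-body estimate and renormalization analysis

### A. Bose system in a single valley

#### 1. Heuristic argument

This paragraph is motivation only. A pair with total momentum $\mathbf K=0$ has $t\propto\mu^{1/2}$, and the relation $\mu=nt$ then gives the $n^2$ law. However, the mean of $K^2$ over all pairs on the ring is at least $2q_0^2$. At generic $K$ one finds $t\propto1/\ln(1/\mu)$, and for parallel momenta $t\propto\mu^{1/4}$ [7,8]. The gas should thus form two opposite, almost independent valleys with $\mu\propto n^{4/3}$. The difficulty is that the valley direction can vary in space, forming fans and layers whose energy has the same order. We must show that no such texture gains energy.

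#### 2. Valley pressure

Choose a small energy $\mu_0=\hbar^2\kappa^2/2m$. Measure energies in units of $\mu_0$ and lengths in units of $1/\kappa$, and write the ring radius as $q=\varepsilon^{-2}$. A momentum has modulus $q+\xi$ and polar angle $\varepsilon\theta$. The symbol $|\Omega|$ denotes the area of $\Omega$ divided by $\varepsilon$.

Near $\theta=0$ use the coordinates $s=x_\parallel$, $y=x_\perp/\varepsilon$ and the momenta $p_s=k_\parallel-q$, $p_y=\varepsilon k_\perp$. For $|\xi|\le q/2$,

$$D\equiv p_s+\tfrac12p_y^2=\xi\,[1+O(\varepsilon^2\theta^2)]+O(\varepsilon^2\theta^4).\tag{4}$$

Put $T_0=\sum_iD_i^2$. For an open set $Z$ in the $(s,y)$ plane, let $\Pi(Z)$ be the supremum of $N-\langle T_0\rangle$ over all $N$ and all normalized symmetric functions in $C_c^\infty(Z^N)$ that vanish near the coincidence sets. Define

$$\mathcal P=\sup_Z\frac{\Pi(Z)}{|Z|}=\lim_{l\to\infty}\frac{\Pi((0,l)^2)}{l^2}.\tag{5}$$

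The supremum runs over trapezoids with two sides parallel to the $y$ axis; all trapezoids below are of this kind.

To see that the two expressions agree, note that $\Pi$ is superadditive on disjoint sets. It is invariant under translations, and under point reflections combined with complex conjugation. Every trapezoid tiles the plane under these motions.

One particle in a large square shows that $\mathcal P>0$. Finiteness is proved below. By mollification, $N-\langle T_0\rangle\le\mathcal P|Z|$ also holds for finite-energy states supported in $\overline Z$ that vanish near coincidences.

#### 3. Upper bound

Take a trial function $\Psi$ for a square in Eq. (5). Put $\Psi$ in the valley $+q$ and $\overline\Psi$ in the valley $-q$, where the operator is $-p_s+p_y^2/2$. We first remove coincidences between the valleys at arbitrarily small cost.

The integral $\int dp_s\,dp_y\,(1+D^2+p_y^2)^{-1}$ diverges. Take $\hat g$ proportional to a smooth truncation of its integrand, even in $p_y$. This gives $g(0)=1$, $|g|\le1$ and $\partial_yg(0)=0$, with $\|g\|_2$, $\|\partial_yg\|_2$ and $\|Dg\|_2$ arbitrarily small.

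Now cut $1-g$ off inside a box of size $r^2\times r$ at the origin. There $1-g=O(r^2)$ and $\partial_yg=O(r)$, so the squared norms change by $O(r^3)$. Multiply $\Psi\otimes\overline\Psi$ by this factor for every intervalley pair. Since $N$ is fixed and $\Psi$ is smooth, the norm and kinetic energy change arbitrarily little.

Restore the phases $e^{\pm iqs}$ and symmetrize. As $\varepsilon\to0$, different valley assignments become orthogonal, and the kinetic energy converges by dominated convergence. The function vanishes when two particles are within a distance $c\varepsilon$, while the range of $v$ is $O(\varepsilon^2)$. The interaction energy is therefore zero.

Tile the container with copies of this state, and set $\hbar^2/2m=q_0=1$. The result has $n=c_1\mu_0^{3/4}$ and energy density $[c_2+o(1)]\mu_0^{7/4}$. For any $P<\mathcal P$ we can arrange $c_1-c_2\ge2P$. Maximizing $(c_1-2P)c_1^{-7/3}$ over $c_1$ gives

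$$\limsup_{n\to0}\frac{e(n)}{n^{4/3}}\le\frac37\left(\frac2{7P}\right)^{4/3}\qquad(0<P<\mathcal P).\tag{6}$$

For an explicit bound, use one particle per valley in a rectangle $l_s\times l_y$, with wave function $\cos(\pi s/l_s)\cos^2(\pi y/l_y)$ and a linear phase making $\langle D\rangle=0$. Its energy is $\pi^2/l_s^2+8\pi^4/(9l_y^4)$. Optimizing gives $\limsup e/n^{4/3}\le\frac32\pi^2(\pi^2/9)^{1/3}<15.3$.

### B. Bose system with a ring of minima

We turn to the lower bound. Operators and their expectation values share the same letters:

$$T=\sum_i\xi_i^2,\qquad V=\varepsilon\sum_{i<j}\delta(\mathbf x_i-\mathbf x_j),\qquad S_L=\sum_i\xi_i^2\,\omega(|\xi_i|/L),$$

where $\omega(x)=\min(x,1/x)^{1/8}$. Fix a small $\eta>0$. Constants $C,c$ may depend on $\eta$ and $v$.

A *sector of aperture* $\Theta$ is a rotated copy of the set $|\theta|\le\Theta$, $|\xi|\le c_0q$, where $\varepsilon\Theta\le\pi/2-\eta$ and $c_0\ll\eta^2$. The *enlarged* sector has $\Theta+1$ and $2c_0$ instead. A state lies in a sector if all its momenta do. Multipliers are understood to be cut off smoothly outside a neighborhood of the sector.

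To *split* a state by one-body operators with $\sum_\alpha\Gamma_\alpha^\dagger\Gamma_\alpha\le1$, complete them to an isometry and apply it to every particle [11]. This produces Bose subsystems $\alpha$ and a discarded remainder. The one- and two-body density matrices of subsystem $\alpha$ are the original ones conjugated by $\Gamma_\alpha$ and $\Gamma_\alpha\otimes\Gamma_\alpha$.

We also use the cutoff $\mathcal E_\Lambda=\exp(-\sum_i|\xi_i/\Lambda|^{3/4})$, without renormalizing the state. It satisfies

$$\|\Psi-\mathcal E_\Lambda\Psi\|^2\le1-\|\mathcal E_\Lambda\Psi\|^2\le2(N+T)\Lambda^{-3/4}.\tag{7}$$

#### 1. Two-body estimate

Let $m(\mathbf k_1,\mathbf k_2)$ be a bounded multiplier with values in a Hilbert space. Let $V[m]$ be the value of $V$ when $m(\mathbf k_i,\mathbf k_j)\mathcal E_\Lambda$ is applied to $\Psi$ in the term $(i,j)$.

**Lemma 1.** *Let $\Psi$ be symmetric and lie in an enlarged sector. Let $1\le L\le\min(\Lambda,Cq)$ and $\partial_\xi m=O(1/L)$.*

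*(a) If $\partial_\theta m=O(L^{-1/2})$ and $\partial_\theta^2m=O(1/L)$, then*

$$V[m]\le CV+C(\Lambda/L)^{3/4}L^{-1/2}S_L.$$

*(b) Let $1\le\lambda\le C/\varepsilon$. Suppose that $\partial_\theta m=O(\lambda/L)$, and that $m=0$ when $|\theta_1-\theta_2|\le\lambda$ and $|\xi_{1,2}|\le\lambda^2$. Then*

$$V[m]\le CV+C\left[(\Lambda/L)^{3/4}\lambda^{-1}+\lambda^{-1/2}\right]T.$$

*The constants do not depend on $N$.*

*Proof.* At fixed total momentum $\mathbf K$, the contact form is proportional to $\varepsilon|\int d^2p\,\hat\Psi|^2$, where $\mathbf p$ is the relative momentum. Put $\Delta=\theta_1-\theta_2$ and $X=\max(|\xi_1|,|\xi_2|)$. Define $\Delta_K\ge0$ by $\cos(\varepsilon\Delta_K/2)=\min(1,K/2q)$.

Since $\varepsilon|\Delta|\le\pi-c$, the triangle $\mathbf k_1+\mathbf k_2=\mathbf K$ gives

$$\begin{gathered}\Delta^2\asymp\xi_1+\xi_2+2q-K,\qquad|\Delta^2-\Delta_K^2|\le CX,\\|\theta_1+\theta_2-2\theta_K|\le C\varepsilon^2X|\Delta|,\qquad\varepsilon\,d^2p\le C\,d\xi_1d\xi_2/|\Delta|.\end{gathered}\tag{8}$$

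Bose symmetry lets us symmetrize $m$. Its restriction to $\xi_{1,2}=0$, $\theta_{1,2}=\theta_K\pm\Delta/2$ is then an even function $\bar m(\Delta)$. In both cases $|\bar m'(\Delta)|\le C|\Delta|/L$. By Eq. (8), the remainder

$$r=m\,e^{-|\xi_1/\Lambda|^{3/4}-|\xi_2/\Lambda|^{3/4}}-\bar m(\Delta_K)$$

obeys $|r|\le C\min(1,X/L)^{3/4}$. In case (b) it vanishes unless $\max(\Delta_K,\sqrt X)\ge c\lambda$. The constant $\bar m(\Delta_K)$ contributes at most $CV$.

For the remainder, restrict by symmetry to $|\xi_2|\le|\xi_1|$, with $|\xi_1|$ in a dyadic range of size $X$. Apply the Cauchy–Schwarz inequality with the weight $f(\xi_2)=\min(1,|\xi_2|/\Lambda)^{3/4}$. On this range Eq. (8) gives

$$\varepsilon\int\frac{d^2p}{f(\xi_2)}\le CX^2\,\frac{\max(1,\Lambda/X)^{3/4}}{\max(\Delta_K,\sqrt X)}.$$

The cutoff on the remaining particles controls the sum over partners, because

$$\sum_{j\ne i}f(\xi_j)\exp\Big(-2\sum_{l\ne i,j}f(\xi_l)\Big)\le C.$$

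Let $T_X$ be the part of $T$ in the dyadic range. The square root of the contribution of $r$ is thus at most

$$C\sum_X\min(1,X/L)^{3/4}\left[\frac{\max(1,\Lambda/X)^{3/4}}{\max(\lambda,\sqrt X)}\,T_X\right]^{1/2},\tag{9}$$

with $\lambda=0$ in case (a). The Cauchy–Schwarz inequality in $X$ gives both claims. ∎

#### 2. Renormalization of the aperture

Fix parameters $w,B,\rho_0\ge1$ and $G$ such that

$$B\le w^{1/4},\qquad G\le Bw,\qquad1\le G\rho_0\le w^{3/2}.\tag{10}$$

The running variable is a large number $R$. From now on

$$t=R^{1/100},\qquad\Theta=wR,\qquad A=t^{1/8},\qquad a=wt^{80}.$$

Primes denote the values at $R'=R/t$. Thus $\Theta'=\Theta/t$ and $a'=at^{-0.8}$.

A *wall* is a function $U:\mathbb R^2\to[0,1]$ with Lipschitz constant at most $1/(\varepsilon a)$. Put $W=\sum_iU(\mathbf x_i)^2$, $\Omega_U=\{U<1\}$ and $S=S_{w^2}$. We say that $I(R,\mu,P)$ holds if

$$\mathcal K\equiv T+BS+Gt^4V+AW\ \ge\ \mu N-P|\Omega_U|\tag{11}$$

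for every wall and every Bose state in a sector of aperture $\Theta$. Throughout, $\mu\le1$ and $0\le P\le2\rho_0$. In proving Eq. (11) we may therefore assume $\mathcal K\le N$.

**Lemma 2.** *To prove $I(R,\mu-Ct^{-1/2},P)$, it suffices to prove Eq. (11) in the following case. The state lies in the enlarged sector, $N\le N_*=\rho_0t^5\Theta$, and $U=1$ outside a rectangle $Q$ with sides $t^2$ along the sector axis and $\varepsilon t^2\Theta$ across it.*

*Proof.* Tile the plane by copies $Q_j$ of $Q$ with a uniformly random offset. Split the state by $\chi_j=1_{Q_j}*\phi$. Here $\phi\ge0$ is a Schwartz function with unit integral and compact Fourier support, scaled to the lengths $t$ and $\varepsilon t\Theta$.

On average a fraction $O(1/t)$ of the particles is discarded. The momentum distribution is convolved with a measure of mass at most one, which shifts $\xi$ by $O(1/t)$. The symbol $F(\xi)$ of $T+BS$ obeys $|F'|\le C(1+F)$ by Eq. (10). Hence $T+BS$ grows by at most $CN/t$, while $V$ does not grow.

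Give subsystem $j$ the wall $\max(U,U_j)$, where $U_j=1$ outside $Q_j$ and falls to zero over a distance $\varepsilon a$ inside it. The resulting sets $\Omega$ are disjoint subsets of $\Omega_U$, and $W$ grows by at most $CN/t$.

Finally, divide an overfull subsystem into groups of $\lfloor N_*\rfloor$ particles and a remainder, and drop the interaction between groups. Since $P|Q|\le2N_*/t$, each full group has energy at least $\mu-C/t$ per particle. ∎

Next, tile the plane by *boxes* with sides $4a'/\Theta$ along the axis and $2\varepsilon a'$ across it. Their reduced area is $\sigma=8wt^{58.4}$. Let $\overline{U^2}$ be the average of $U^2$ over axial translations of length at most $a'/\Theta$. Call a box *open* if $\overline{U^2}\le1/4$ somewhere in it.

**Lemma 3.** *There are at most $C|\Omega_U|/\sigma$ open boxes. For a state in the enlarged sector, the expected number of particles outside them is at most $CW+C(N+T)/t$.*

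*Proof.* Near an open box, $U^2\le1/2$ on half of an axial segment. Since $a'\ll a$, the set $\Omega_U$ has reduced area at least $c\sigma$ there. This proves the first claim.

In the sector, $k_\parallel=(q^2-k_\perp^2)^{1/2}+O(|\xi|)$. The smoothly truncated multiplier $(q^2-k_\perp^2)^{1/2}-q$ has a kernel with first absolute moment $O(\varepsilon\Theta)$. Its commutator with $U$ is therefore $O(\Theta/a)$. For an axial translation $|\tau|\le a'/\Theta$ this gives

$$\|U(\cdot+\tau)\psi\|\le\|U\psi\|+C(a'/a)\|\psi\|+C|\tau|\,\|\xi\psi\|.$$

Square, average over $\tau$, and use $1\le4\overline{U^2}$ outside the open boxes. ∎

**Lemma 4.** *For sufficiently large $R$, and $P\le\rho_0$, the statement $I(R',\mu,P)$ implies $I(R,\mu-Ct^{-1/2},P+\rho_0/t)$.*

*Proof.* Take a state as in Lemma 2 with $\mathcal K\le N$. Put

$$\lambda=\Theta/t^2,\qquad\Lambda_1^{3/4}=tN_*,\qquad\Lambda=\max(\lambda^2,\Lambda_1).$$

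By Eq. (7), both $\mathcal E_\Lambda\Psi$ and $\mathcal E_{\Lambda_1}\Psi$ are within squared distance $C/t$ of $\Psi$.

Divide the angles into $O(t)$ arcs of length $\Theta'$, with a random offset. In each arc choose a multiplier $\chi_\alpha$ that vanishes within $\lambda$ of the ends and rises to one over a further length $\lambda$. Include a smooth radial cutoff to $|\xi|\le c_0q$. Split $\mathcal E_\Lambda\Psi$ by the $\chi_\alpha$. On average this discards $O(N/t)$ particles and does not increase $T+BS$.

Lemma 1(a) with $L=\lambda^2$ gives

$$\sum_\alpha V_\alpha\le CV+C\lambda^{-1}S_{\lambda^2}+CtN_*\lambda^{-5/2}T.$$

Now $S_{\lambda^2}\le(\lambda/w)^{1/4}S$ and $\lambda=wt^{98}$. Equation (10) therefore yields

$$Gt'^4\sum_\alpha V_\alpha\le Gt^4V+CN/t.\tag{12}$$

The kernel of $\chi_\alpha$ has first absolute moment $O(t\varepsilon/\lambda)$, so $\|[U,\chi_\alpha]\|\le Ct/(a\lambda)$. The total of $U^2$ over all subsystems is thus at most $CW+CN/t$.

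We now assign disjoint regions to the subsystems. Independently declare each particle a *probe* with probability $\beta=t^3/(\rho_0\sigma)\le1/t$. Measure the positions of the probes and remove them.

Let $F_\alpha$ be the union of the boxes that contain a probe of type $\alpha$ and have no probe of another type in or adjacent to them. Define

$$U_\alpha=\max\{U,\min[1,\operatorname{dist}(\mathbf x,F_\alpha)/\varepsilon a']\}.$$

These are walls at level $R'$, and the sets $\Omega_{U_\alpha}$ are disjoint subsets of $\Omega_U$. A particle of type $\alpha$ can lie outside $F_\alpha$ for three reasons.

1. Its box is not open. By Lemma 3 the expected number of such particles is at most $CW+CN/t$.

2. Its box is open but contains no probe of its type. Since $j(1-\beta)^j\le1/\beta$ for all $j$, the expected number is at most $Ct|\Omega_U|/(\beta\sigma)=C\rho_0t^{-2}|\Omega_U|$.

3. A probe of another type lies in or next to its box. This count is an observable bounded by $N$. Up to a factor 2 and an error $CN/t$, we may therefore evaluate it in $\mathcal E_{\Lambda_1}\Psi$.

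In the third case the count is at most $C\beta\sigma\sup_{\mathbf z}V[m_{\mathbf z}]$. Here $\mathbf z$ ranges over displacements between adjacent boxes, and

$$m_{\mathbf z}=\big(\chi_\alpha(\mathbf k_1)\chi_{\alpha'}(\mathbf k_2)e^{i\mathbf k_1\cdot\mathbf z}\big)_{\alpha\ne\alpha'}.$$

Lemma 1(b) applies with $L=\lambda/a'=t^{18.8}$. Using $V\le N/(Gt^4)$, it gives $V[m_{\mathbf z}]\le C\rho_0t^{-4}N$. The third count is thus at most $CN/t$.

Altogether, the new walls satisfy on average

$$\sum_\alpha W_\alpha\le CW+CN/t+C\rho_0t^{-2}|\Omega_U|.$$

Apply $I(R',\mu,P)$ to each subsystem, conditionally on the probes, and sum. Equation (12) and $CA'\le A$ finish the proof. ∎

#### 3. Initial conditions

We start the recursion in the range $R_0^{0.99}\le R\le R_0$, with $R_0$ large and fixed. A rough initial condition will show that $\mathcal P<\infty$, and a sharp one will give the constant.

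**Lemma 5.** *Let $w=B=1$ and $G=1/\rho_0$. If $\rho_0$ is large and $\varepsilon$ is small, then $I(R,1-Ct^{-1/2},\rho_0/2)$ holds in the initial range.*

*Proof.* Reduce by Lemma 2. Apply $\mathcal E_\Lambda$ with $\Lambda^{3/4}=tN_*$, and split off the particles with $|\xi|\lesssim L=\rho_0^{1/2}$ by a smooth multiplier. Let $\rho$ be their density per reduced area and $V_1$ their contact energy. Lemma 1(a) gives $V_1\le CV+C_R\rho_0^{3/8}N$.

For these momenta, the commutator of the field operators at one point is at most $C_RL$. Normal ordering and the positivity of the variance of the density give $V_1\ge\frac12\int\rho^2-C_RLN$. For large $\rho_0$ it follows that

$$Gt^4V\ge\frac{ct^4}{\rho_0}\int\rho^2-\frac Nt,\qquad N\le\int_{\Omega_U}\rho+CW+\frac{CN}t.$$

Minimizing pointwise in $\rho$ proves the claim. ∎

The sharp initial condition rests on a geometric fact.

**Lemma 6.** *Let $f=g_\ell(s)^2\,ds\,\nu(d\ell)$, where $\nu$ is a finite measure on lines $\ell:Y=Y_0+us$ of bounded slope, $0\le g_\ell\in H^1(\mathbb R)$ and $\|g_\ell\|_2=1$. Suppose that $g_\ell g_{\ell'}=0$ at the intersection of almost every pair of distinct intersecting lines.*

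*For each $\delta>0$ there are finitely many disjoint trapezoids $Z_j$ of width at most $\delta$, functions $\zeta_j\in C_c^\infty(Z_j)$, and Schwartz functions $b_j(Y_0,u)$ with compact Fourier support, all with values in $[0,1]$, such that*

$$\int\Big(1-\sum_j\zeta_j^2b_j^2\Big)df\le\delta,\qquad\sum_j\int b_j^2(\partial_s\zeta_j+u\partial_Y\zeta_j)^2df\le\delta.\tag{13}$$

*Proof.* Cutting off $g$ over a distance $h$ from one of its zeros costs at most $C\int g'^2$ over an interval of length $2h$. This tends to zero with $h$.

Each line therefore admits a smooth $\chi(s)\in[0,1]$ for which $\int g_\ell^2(1-\chi^2+\chi'^2)$ is as small as we wish. We may require $\chi$ to be supported in finitely many disjoint closed intervals, with $g_\ell>0$ on a neighborhood of them. The function, intervals and neighborhood can all be taken from a fixed countable list.

Group the lines by these data. Discarding little mass, we retain finitely many disjoint compact sets $K_i$ of lines, each equal to the support of $\nu|_{K_i}$.

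Two distinct retained lines cannot meet above a point belonging to the closed intervals of both. Otherwise all nearby pairs would cross where both profiles are positive, and such pairs have positive measure. Thus the segments of $K_i$ above one of its intervals are totally ordered. Different choices of $i$ and interval give disjoint compact unions of segments.

Cut each ordered family into finitely many small, separated, compact pieces, again discarding little mass. The convex hulls of the pieces are disjoint thin trapezoids. Enlarge them slightly to disjoint open trapezoids $Z_j$, and choose $\zeta_j$ equal to the relevant part of $\chi(s)$ near each hull.

Equation (13) then holds, with room to spare, if $b_j$ is the indicator of the piece. It persists when we approximate that indicator by a continuous function and convolve with a nonnegative kernel of compact Fourier support. ∎

**Lemma 7.** *Suppose $\mathcal P<\infty$. Let $\rho_0=\mathcal P+1$, $G=Bw$ and $w\ge B^4$. If $B$ is large and $\varepsilon w^2$ is small, then $I(R,1-C/\ln A,\mathcal P+A^{-1/4})$ holds in the initial range.*

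*Proof.* Suppose not. Lemma 2 gives a sequence with $B\to\infty$, $\varepsilon w^2\to0$ and $N\le Cw$, such that

$$\mathcal K<(1-C_1/\ln A)N-(\mathcal P+A^{-1/4})|\Omega_U|.\tag{14}$$

Here $C_1$ is a large constant. In this proof constants may depend on $R_0$, except those divided by $\ln A$. By Lemma 3 some box is open, so $N\ge\mathcal P|\Omega_U|\ge cw$. Equation (4) gives $T_0\le T+o(w)$.

*Step 1: a deterministic classical limit.* Consider the one-particle measurement that applies a window $\chi(p_y-wu)$ and then records the position. Here $\chi$ is smooth, compactly supported and normalized. Its outcome is $(s,Y,u)$, with $Y=y/w$.

Measure $k=\lfloor\sqrt w\rfloor$ particles. By exchangeability, the mean of a bounded test function over the other particles differs from its measured mean by $O(1/k)$ in mean square.

Let $\Sigma$ be the sum of the conditional variances of the former means, over a dense sequence of test functions with summable weights. Its expectation is $O(1/k)$. Choose an outcome for which $\mathcal K+w\sqrt k\,\Sigma$ is at most its expectation.

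The remaining state satisfies Eq. (14) up to $o(w)$. Along a subsequence, its empirical measure, with mass $1/w$ per particle, converges vaguely in probability to a deterministic finite measure $f$.

*Step 2: non-crossing segments.* On a windowed function, $p_s+wup_y-w^2u^2/2$ differs from $D$ by a bounded operator. Hence

$$\left|\int(\partial_s+u\partial_Y)\varphi\,df\right|\le C\left(\int\varphi^2df\right)^{1/2}$$

for all test functions $\varphi$. Disintegration along lines gives $f=g_\ell^2\,ds\,\nu(d\ell)$ with $g_\ell\in H^1$.

For $\delta_1>0$ and small $h$, let $O_h$ be the set of pairs with $|s-s'|<h$, $|Y-Y'|<h$ and $|u-u'|>\delta_1$. Choose $\Lambda^{3/4}=Cw$ so that $\|\Psi-\mathcal E_\Lambda\Psi\|\le1/2$.

Apply Lemma 1(b) to the product of two windows and a displacement, with $\lambda=\delta_1w/2$ and $L=c\delta_1/h$. In the state $\mathcal E_\Lambda\Psi$, the expected number of pairs in $O_h$ is at most $C_{\delta_1}h^{11/4}w^2+o(w^2)$. In that state the empirical measure is still close to $f$ with weight at least $1/4-o(1)$. Therefore

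$$(f\otimes f)(O_h)\le C_{\delta_1}h^{11/4}.$$

Two lines crossing at $s_0$ with $|u-u'|>\delta_1$ contribute at least $ch^2g_\ell(s_0)^2g_{\ell'}(s_0)^2$ as $h\to0$. Fatou's lemma shows that the hypothesis of Lemma 6 holds. Fix $\delta$ and the corresponding $Z_j,\zeta_j,b_j$.

*Step 3: an exact hard core.* Put $\Phi=\mathcal E_{w^2}\Psi$, which is $o(1)$ from $\Psi$ by Eq. (7). Let $r=M/w$, with $M$ fixed below. Multiply $\Phi$ by

$$J=\prod_{i<j}\vartheta\big((s_i-s_j)/r^2,(y_i-y_j)/r\big),$$

where $\vartheta\in[0,1]$ is smooth and even, zero on $[-1,1]^2$, and one outside $[-2,2]^2$.

On the support of $J$, each particle has a bounded number of neighbors at this scale, by packing. Let $1_{ij}$ indicate the larger box. Then

$$\sum_i\|[D_i,J]\Phi\|^2\le C\sum_{i\ne j}\int1_{ij}\left(r^{-4}|\Phi|^2+r^{-2}|\partial_{y_i}\Phi|^2\right).$$

At each fixed displacement $\mathbf z$, apply Lemma 1(a) with $L=\Lambda=w^2$ to the multipliers $e^{i\mathbf k_1\cdot\mathbf z}$ and $(p_{y,1}/w)e^{i\mathbf k_1\cdot\mathbf z}$. The right side is at most

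$$C_M(wV+S)\le C_Mw/B=o(w).$$

The same bound gives $\|J\Phi-\Phi\|\to0$. Thus $J\Phi$ has the same limit $f$, and its values of $T_0$ and $W$ exceed the original ones by at most $o(w)$.

*Step 4: splitting into trapezoids.* Define

$$\Gamma_j=\zeta_j(s,y/w)\;b_j^{\rm Weyl}\big((y-sp_y)/w,\ p_y/w\big).$$

The second factor commutes with $D$. On the support of $\zeta_j$ it is a superposition of boosts and of $y$ translations of length $O(1/w)$. For large $M$, all the states produced by $\Gamma_j$ therefore still vanish near coincidences.

At fixed $s$ these are semiclassical operators with parameter $w^{-2}$. We use three standard facts [16]. Symbols multiply to leading order. A nonnegative symbol gives an operator bounded below by $-o(1)$. The expectation of a Schwartz symbol, summed over particles and divided by $w$, converges to its integral against $f$.

It follows that $\sum_j\Gamma_j^\dagger\Gamma_j\le1+o(1)$, so we may split after an inessential normalization. The leading symbol of $[D,\Gamma_j]$ is $-ib_j(\partial_s\zeta_j+u\partial_Y\zeta_j)$, and $\|[U,\Gamma_j]\|=o(1)$. Mass that escapes to infinity lies where $U=1$. Equation (13) now gives

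$$\begin{gathered}\sum_jT_{0,j}\le T+C\sqrt\delta\,w+o(w),\qquad\sum_jW_j\le W+o(w),\\\sum_jN_j\ge N-W-\delta w-o(w).\end{gathered}\tag{15}$$

*Step 5: the bound in one trapezoid.* Return to the coordinates $(s,y)$. Let $z(s)$ be the width of $Z_j$ and $\varrho(s)$ the expected number of its particles per unit length. The $p_y^2$ term in $D$ does not contribute to $\varrho'$, so $\int(\partial_s\sqrt\varrho)^2\le T_{0,j}$.

Since $z$ is affine and positive, $|z'/z|$ is at most the inverse distance to the nearer end. Hardy's inequality gives $\int\varrho\,(z'/z)^2\le4T_{0,j}$.

Choose $\chi(s)$ equal to zero where $\varrho/z\le A^{-1/2}$, equal to one where $\varrho/z\ge A^{-1/4}$, and linear in $\ln(\varrho/z)$ in between. Then $\int\varrho\chi'^2\le CT_{0,j}/\ln^2A$. Split by $\chi$ over the intervals on which it is positive, and apply Eq. (5) to each resulting trapezoid:

$$(1+C/\ln A)\,T_{0,j}\ge\int\chi^2\varrho\,ds-\mathcal P\,\big|\{\varrho/z>A^{-1/2}\}\big|.$$

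The last term involves the area of the indicated part of $Z_j$. The wall varies by at most $\delta$ across $Z_j$. Each cross-section therefore either lies in $\Omega_U$ or has $U\ge1/2$ throughout. Sections of the second kind contain at most $4W_j$ particles. For large $A$ we obtain

$$(1+C/\ln A)\,T_{0,j}+\tfrac12AW_j\ge N_j-(\mathcal P+A^{-1/4})\,|Z_j\cap\Omega_U|.$$

Sum over $j$ and use Eq. (15), together with $T\le N+o(w)$ and $N\ge cw$. For large $C_1$ and small $\delta$, this contradicts Eq. (14). ∎

#### 4. The whole ring

Iterate Lemma 4 up to $\varepsilon\Theta=\pi/2-\eta$. Since $\ln R$ grows geometrically, the accumulated errors are bounded by a constant times those of the first step. Let $I(R,\mu,P)$ be the resulting statement. It remains to connect it with $H$.

Lemma 2 also applies to $H+AW$ without a sector restriction, because multiplication by $\chi_j$ commutes with $v$. We use it with $\Theta=1/\varepsilon$, $t=\varepsilon^{-1/100}$, $A=Ct^{1/8}$ and walls of Lipschitz constant $1/2$. Thus we may assume $N\le\rho_0t^5/\varepsilon$ and $H+AW\le N$.

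By Eq. (7), $\mathcal E_q\Psi$ is within squared distance $1/t$ of $\Psi$. Split it by smooth multipliers $\phi_\pm$ supported in two opposite sectors, with a random common axis. On average this discards at most $[4\eta+o(1)]N$ particles. As in Lemma 4, the total wall count is at most $CW+CN/t$. We claim that

$$V_++V_-\le C\varepsilon H.\tag{16}$$

Choose a smooth radial $\varphi\ge0$ with unit integral and such small support that $\hat\varphi\ge1/2$ on the unit disc and $q^2\varphi(q\mathbf x)\le Cv(\mathbf x)$. By the Cauchy–Schwarz inequality, the pair potential dominates

$$c\int d^2K\,\Big|\int d^2p\;\hat\varphi(\mathbf p/q)\,\hat\Psi\Big|^2.$$

Repeat the proof of Lemma 1(a) with $m=\phi_\pm\phi_\pm$ and $L=\Lambda=q$. This time subtract $\bar m(\Delta_K)\hat\varphi(\mathbf p/q)/\hat\varphi(p_K/q)$, where $p_K^2=\max(0,q^2-K^2/4)$. The subtracted term contributes at most $C\varepsilon H$.

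The remainder vanishes unless $K\ge cq$. For $X\le c'q$, Eq. (8) holds and the remainder is $O((X/q)^{3/4})$, so Eq. (9) gives a contribution $C\varepsilon T$. For $X>c'q$, the rapid decay of $\hat\varphi$ gives

$$\varepsilon\int d^2p\,\frac{|r|^2}{\xi_1^2f(\xi_2)}\le C\varepsilon.$$

The same sum over partners again yields $C\varepsilon T$. This proves Eq. (16).

At fixed $G$, the term $Gt^4V_\pm$ is therefore $o(N)$. Applying $I(R,\mu,P)$ to the two halves gives

$$T+BS+AW\ge[\mu-4\eta-o(1)]N-2P|\Omega_U|.\tag{17}$$

First use the parameters of Lemma 5, for which $BS\le T$. Remove the cell restriction by Lemma 2, and choose $U=0$ in the container. Equation (17) then implies $e(n)\ge cn^{4/3}$. By Eq. (6), $\mathcal P<\infty$.

Now use the parameters of Lemma 7, and average Eq. (17) over $w=2^jB^4$ with $1\le j\le B^2$. The sum of $\omega(|\xi|/w^2)$ over these values is bounded. The average of $BS$ is therefore at most $CT/B$.

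Choose $\eta$, $1/R_0$, $1/B$ and $\varepsilon$ small, in this order. For every $\delta>0$ and all sufficiently small $\mu_0$, we obtain, in units with $\hbar^2/2m=q_0=1$,

$$ne(n)\ge(1-\delta)\mu_0n-2(\mathcal P+\delta)\mu_0^{7/4}.$$

The choice $\mu_0=(2n/7\mathcal P)^{4/3}$ matches Eq. (6). This proves the formula for $e(n)$ in Eq. (3). The formula for $\mu(n)$ follows from the convexity of $ne(n)$. ∎

### C. Spin-orbit coupled system of bosons

After a spin rotation, the Bychkov–Rashba kinetic energy is $(\boldsymbol\sigma\cdot\mathbf k-q)^2$ in our units. The potential may now depend on spin. We require it to be nonnegative, of finite range, and at least a positive multiple of the identity near the origin.

For the upper bound, give the two valleys the constant spinors with $\sigma_\parallel=\pm1$. Apply $(\boldsymbol\sigma\cdot\mathbf k+q)/2q$ to each particle in the scalar trial state. This differential operator preserves supports, so the interaction energy remains zero. The norm tends to one. The kinetic energy has the same limit as before, because

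$$\frac{(\boldsymbol\sigma\cdot\mathbf k-q)(\boldsymbol\sigma\cdot\mathbf k+q)}{2q}=\frac{k^2-q^2}{2q}.$$

For the lower bound, only Sec. II B 4 changes. Lemma 2 still applies, since $\boldsymbol\sigma\cdot\mathbf k$ is Lipschitz in $\mathbf k$. Split by $\phi_\pm(\mathbf k)\mathsf u(\mathbf k)^\dagger$, where $\mathsf u=(1,e^{i\varepsilon\theta})/\sqrt2$ is the lower-band spinor. The two subsystems are scalar Bose gases, to which Eq. (11) applies.

In the proof of Eq. (16), contract the pair amplitude with $\mathsf u(\mathbf K)\otimes\mathsf u(\mathbf K)$. On the lower band this multiplies $\hat\varphi$ by a smooth symmetric factor. Its value at $\xi_1=\xi_2=0$ is $\cos^2(\varepsilon\Delta_K/4)\ge1/2$, and we divide by this value in the subtraction. Upper-band particles have $|\xi|\ge q$ and belong to the region $X>c'q$.

Equations (16) and (17) follow as before. The spin dependence of the repulsion thus drops out of the leading equation of state, and the proof of the Theorem is complete.
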